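\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newcommand{\la}{\longrightarrow}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal neighborhoods by one weighted blow up]{Divisorial extremal
neighborhoods of type $E_7$ and $E_6$ by one weighted blow up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tziolas classified the terminal divisorial extractions of a smooth curve $\Gamma$
from a Gorenstein terminal 3-fold germ whose general hyperplane section through
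$\Gamma$ has type $E_7$ or $E_6$. We give a short proof of this classification.
In both cases the only candidate is a hypersurface in a weighted blow up of
$\CC^4$, and it is terminal exactly when three binary forms pass a divisibility
test. We also correct one equation in the original statement, from which a
modulus is missing.
\end{abstract}

\maketitle

\section{Introduction}

To run the Sarkisov program~\cite{Cor95} on a given 3-fold $X$, one has to know
which curves $\Gamma\subset X$ are centers of terminal divisorial contractions
$Y\la X$. This is decided at the singular points of $X$ and $\Gamma$. Suppose that
$\Gamma$ is smooth and that $P\in X$ is Gorenstein. Tziolas organized the problem
by the DuVal type of the general hyperplane section $S$ through $\Gamma$. He treated
the types $A_n$ and $D_n$ in~\cite{Tzi03},~\cite{Tzi05a},~\cite{Tzi05}, and the
types $E_7$ and $E_6$ in~\cite[Theorems 4.1 and 5.1]{Tzi07}. The purpose of this
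paper is to give a simpler proof of these last two theorems.

In~\cite{Tzi07} the 3-fold $Y$ is reached by blowing up $\Gamma$, making one
exceptional divisor $\QQ$-Cartier, excluding flips and contracting the other
divisor. In the $E_6$ case the second step alone takes two blow ups and a
contraction. Here none of these intermediate spaces is needed. In both cases $S$
has the equation
\[
u^m+w^n+wz^n=0, \qquad \{m,n\}=\{2,3\},
\]
and, for a suitable extension of $w$ to $X$, we obtain $Y$ at once by blowing up
$\Gamma$ with weights $(1,1,m)$. The existence criterion, the central fiber, the
index and the general member of $|-K_Y|$ are then read from a single equation.

The closest later work is that of H.-K.~Chen, J.-J.~Chen and
J.~A.~Chen~\cite{CCC24}. They prove that a terminal divisorial contraction to a
smooth curve is a weighted blow up in a suitable embedding, a possibility raised
in~\cite{Tzi03}, and they classify the weighted blow ups that occur. So no novelty
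is claimed for the description of a terminal $Y$ as a weighted blow up, or for the
weights. Their method starts from a given contraction and modifies the embedding
until the weights compute the valuation of the exceptional divisor. We need neither
this algorithm nor their list, because we write $Y$ down from the equation of $X$,
whether it is terminal or not. The strategy of exhibiting a model with
one-dimensional fibers and then appealing to uniqueness is that of Tziolas, and it
is used with unprojections by Prokhorov and Reid~\cite{PR16} and by
Ducat~\cite{Duc16}. From the side of $Y$, neighborhoods with irreducible central
fiber were studied by Koll\'ar and Mori~\cite[Section 4]{KM92} in index 2, and by
Mori and Prokhorov~\cite{MP11} at a $cD/3$ point.

Proposition~\ref{main} contains the construction and the terminality test.
Section 3 gives a short derivation of the normal forms of~\cite{Tzi07}, in terms of
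which the results are stated. Theorems~\ref{E7} and~\ref{E6} are the classification.
No result of~\cite{Tzi07} is assumed. Beyond the basic properties of terminal
singularities, we use only inversion of adjunction and the facts about DuVal
surfaces listed in Section 3.

Finally, one clause of~\cite[Theorem 4.1]{Tzi07} is false as printed. When $S$ has
type $E_7$ and the general hyperplane section of $X$ has type $D_4$, the singular
point of the general member of $|\sheaf_Y|$ has a $j$-invariant, and the printed
equation covers only $j=0$. We prove the correct equation, and
Example~\ref{modulus} shows that every value of $j$ occurs. All other assertions of
the two theorems are proved as they stand.

\section{Construction of contractions.}

We work with complex analytic germs. Throughout, $P\in X$ is a Gorenstein terminal
3-fold singularity, hence an isolated hypersurface singularity in $\CC^4$, and
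$\Gamma\subset X$ is a smooth curve through $P$. The general hyperplane sections of
$X$ through $\Gamma$ and through $P$ are denoted by $S$ and $H$.

\begin{definition}[cf.~\cite{KM92}]
A \emph{divisorial extremal neighborhood with center $\Gamma$} is a proper
birational morphism $f\colon Y\la X$ from a normal 3-fold such that $-K_Y$ is
$\QQ$-Cartier and $f$-ample, and the exceptional set is an irreducible divisor $E$
with $f(E)=\Gamma$. We view $Y$ as a germ along the curve $C=f^{-1}(P)_{red}$. The
neighborhood is \emph{terminal} if $Y$ is.
\end{definition}

Let $(m,n)$ be $(2,3)$ or $(3,2)$. Give the coordinates $(u,t,w,z)$ of $\CC^4$ the
weights $(1,1,m,0)$. Suppose that $\Gamma$ is the $z$-axis and that $X$ has an
equation $F$ with the following properties.
\begin{itemize}
\item[(i)] $F|_{t=0}=u^m+w^n+wz^n$.
\item[(ii)] $F=wz^n+\phi(u,t,z)+\psi(u,t,w,z)$, where $\phi$ is homogeneous of
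degree $m$ in $u,t$, every monomial of $\psi$ has weight greater than $m$, and the
monomials $wu$ and $wt$ do not appear in $\psi$.
\end{itemize}
Write $\phi=\phi_0+z\phi_1+\cdots$, and let $\psi_0$ be the part of weight $m+1$ of
$\psi|_{z=0}$. By (ii), $\phi_0$, $\phi_1$ and $\psi_0$ are binary forms in $u,t$.
By (i), $\phi_0\neq0$.

The weighted blow up of $\CC^4$ is the quotient of
$\{(s,u,t,w,z) : (u,t,w)\neq 0\}$ by $\CC^*$ acting with weights $(-1,1,1,m,0)$.
It maps to $\CC^4$ by $(su,st,s^mw,z)$. Let $f\colon Y\la X$ be the hypersurface in
it defined by
\begin{equation}\label{Y}
\tilde F=s^{-m}F(su,st,s^mw,z)\equiv \phi_0+z\phi_1+s\psi_0 \mod (s,z)^2 .
\end{equation}

\begin{proposition}\label{main}
Assume \textup{(i)} and \textup{(ii)}. Then
\begin{enumerate}
\item $f$ is a divisorial extremal neighborhood with center $\Gamma$. The curve $C$
is the union of the rulings $C_i\cong\PP^1$ of the cone $\PP(1,1,m)$ on which
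$\phi_0$ vanishes, and $K_Y\cdot C_i=-1/m$.
\item Any terminal divisorial extremal neighborhood with center $\Gamma$ is
isomorphic to $f$.
\item $Y$ is terminal if and only if no multiple linear factor of $\phi_0$ divides
both $\phi_1$ and $\psi_0$.
\item In that case the vertex $Q$ of the cone is the only singular point of $Y$.
It has index $m$, and its index 1 cover is $Y^\sharp=(\tilde F|_{w=1}=0)$. The
general $S_Y\in|-K_Y|$ is mapped isomorphically onto $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The action of $\CC^*$ is free outside the locus $s=u=t=0$. There
$\tilde F=wz^n$, so this locus meets $Y$ only at $Q$. Near $Q$ we have
$Y=Y^\sharp/\ZZ_m$, and $\ZZ_m$ acts freely on $Y^\sharp-\{0\}$.

Let $E\subset Y$ be the divisor $s=0$. Then $Y-E\cong X-\Gamma$, and $E$ is given by
$wz^n+\phi=0$ in $\PP(1,1,m)\times\Gamma$. Over $z\neq0$ we can solve for $w$, so
there $E$ is a $\PP^1$-bundle and $Y$ is smooth along it. Over $z=0$ we get the
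curve $\phi_0=0$. Hence $E$ is irreducible and $Y$ is smooth outside the curve $C$.
A hypersurface that is smooth in codimension 1 is normal, and so $Y$ is normal.
The ambient blow up has discrepancy $m+1$ and $F$ has weight $m$, so adjunction
gives
\[
K_Y=f^*K_X+E .
\]
Now $-E$ is the restriction of the class $\sheaf(1)$, which is $\QQ$-Cartier,
relatively ample, and of degree $1/m$ on a ruling.

(2) This is the usual uniqueness argument (cf.~\cite[Theorem 4.9]{KM92},
\cite[Proposition 1.2]{Tzi03}). Let $E'\subset Y'\la X$ be a terminal neighborhood.
Since $Y'$ has isolated singularities, over a general slice $z=c$ it gives a
birational morphism of smooth surfaces with relatively ample anticanonical class.
This must be the blow up of the point of $\Gamma$ on the slice. So $E'$, like $E$,
has discrepancy 1 and center $\Gamma$. As $X$ is smooth at the general point of
$\Gamma$, there is only one such divisor over $X$. Thus $Y$ and $Y'$ are isomorphic
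in codimension 1. Both have relatively ample anticanonical class, so they are
isomorphic.

(3) By~\eqref{Y}, a point of $C-\{Q\}$ is singular on $Y$ exactly when
\[
d\phi_0+\phi_1\,dz+\psi_0\,ds
\]
vanishes there. This expression does not involve $w$. So if a multiple factor of
$\phi_0$ divides $\phi_1$ and $\psi_0$, then $Y$ is singular along a whole ruling
and is not terminal. Otherwise $Y-\{Q\}$ is smooth, and we only have to consider
divisors $D$ over $Y$ with center $Q$.

By (i), the section $T=(t=0)$ of $X$ is DuVal. Inversion of adjunction
\cite[Theorem 5.50]{KM98} says that a normal Cartier divisor with log terminal
singularities in a normal Gorenstein variety gives a purely log terminal pair.
So the discrepancies of exceptional divisors over $(X,T)$ are greater than $-1$.
Being integers, they are nonnegative. We have $f^*T=T'+E$, where
$T'=(t=0)\subset Y$ is effective, $\QQ$-Cartier and passes through $Q$. Therefore
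$K_Y+T'=f^*(K_X+T)$ and
\[
a(D,Y)>a(D,Y,T')=a(D,X,T)\geq0 .
\]

(4) The generator $ds\wedge du\wedge dt\wedge dz/d\tilde F$ of $\omega_{Y^\sharp}$
has weight 1 modulo $m$. So $Q$ has index $m$ and $Y^\sharp$ is its index 1 cover.
Since $-K_Y\sim-E$, the general member of $|-K_Y|$ is $S_Y=f^*S-E$, where
$S=(\alpha u+\beta t+\gamma w=0)$ for general functions $\alpha,\beta,\gamma$. It
meets $C$ where $\alpha(0)u+\beta(0)t=0$, that is, only at $Q$. Hence $S_Y\la S$ is
finite and birational. The surface $S$ is normal, being a deformation of $T$, so
this map is an isomorphism.
\end{proof}

\section{Normal Forms.}

We use three facts about surfaces. The first two are classical
(see~\cite{AGZV85}), and the third is due to Jaffe~\cite{Jaf92}.
\begin{itemize}
\item[(A)] The singular points of a small deformation of a DuVal singularity are
DuVal, and their Dynkin diagrams are subdiagrams of the original one.
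\item[(B)] Consider a germ $x^2+G(y,t)=0$, and let $G_i$ be the part of degree $i$
of $G$. If the germ is DuVal, it has type $D$ or $E$ exactly when $G$ has order 3,
and type $E$ exactly when in addition $G_3$ is a cube. If $G$ has order 3 and $G_3$,
$G_4$ are coprime, the germ is DuVal of type $D_4$, $D_5$ or $E_6$ according as
$G_3$ has three, two or one distinct linear factors.
\item[(C)] A DuVal singularity of type $E_7$ or $E_6$, with a smooth curve through
it, can be written as $x^2+y^3+yz^3=0$ or $x^2+y^3+xz^2=0$ respectively, in such a
way that the curve is $x=y=0$.
\end{itemize}

\begin{proposition}[cf.~{\cite[Proposition 3.1]{Tzi07}}]\label{normal-forms}
Let $S$ have type $E_7$ or $E_6$. There are coordinates in which $\Gamma$ is
$x=y=t=0$ and $X$ is given respectively by
\begin{gather}
x^2+yz^3+g(y,t)+tf_{\geq3}(y,z,t)=0,\qquad f_{\geq3}(0,z,0)=0, \label{nf7}\\
x^2+xz^2+g(y,t)+tf_{\geq3}(y,z,t)=0. \label{nf6}
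\end{gather}
Here $g=y^3+tf_2(y,t)$ is a cubic form and $f_{\geq3}$ has order at least 3.
In~\eqref{nf6} one can also arrange that $g=y^3+by^2t$ if $g$ has a multiple factor,
and that $f_{\geq3}$ contains no $z^k$ with $k\geq4$ and no $y^k$ with $k\geq3$.
\end{proposition}

\begin{proof}
Choose $t$ so that $S=(t=0)$, and $x,y,z$ as in (C). Weierstrass preparation in $x$,
followed by a translation of $x$ by a multiple of $t$, turns the equation of $X$
into that of $S$ plus a term $tq(y,z,t)$.

For small $\lambda$, the section $t=\lambda y$ is a deformation of $S$. It contains
$\Gamma$, so it also deforms to the general section through $\Gamma$. By (A) it has
the same type as $S$. Completing the square in $x$ adds at most the term $-z^4/4$.
So by (B), the series $y^3+\lambda y\,q(y,z,\lambda y)$ has order 3 and its cubic
part is a cube. This cube is divisible by $y$, hence is a multiple of $y^3$. As this
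holds for all small $\lambda$, we get $q=f_2(y,t)+f_{\geq3}$.

In the $E_7$ case, the substitution $y\mapsto y-tz^{-3}f_{\geq3}(0,z,0)$ keeps the
shape of the equation and gives~\eqref{nf7}.

In the $E_6$ case, a substitution $y\mapsto y+ct$ moves a multiple factor of $g$ to
$y$. Write the unwanted terms of $tf_{\geq3}$ as $tz^4\rho(z)+ty^3\sigma(y)$. They
are absorbed into $x'^2+x'z'^2+y'^3$ by the coordinates
\[
z'=z(1-4t\rho)^{1/4},\qquad y'=y(1+t\sigma)^{1/3},\qquad x'=x+(z^2-z'^2)/2 .
\]
The other terms change only by series in $y,z,t$ that are divisible by $t^2$ and
have order at least 4. All these substitutions preserve the ideal $(x,y,t)$.
\end{proof}

Next we describe $H$. It is given by $z=ax+\ell(y,t)+(\text{higher terms})$, with
$\ell$ a general linear form. Eliminate $z$ and complete the square in $x$. This
changes $x$ only by terms of order at least 2, and gives
\begin{equation}\label{H}
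H=(x^2+G(y,t)=0),\qquad G=g+g_4+(\text{terms of degree}\geq5).
\end{equation}
If $f_3$ denotes the cubic part of $f_{\geq 3}$, then
\begin{equation}\label{g4}
g_4=\begin{cases}
y\ell^3+tf_3(y,\ell,t) & \text{in case \eqref{nf7}},\\
-\ell^4/4+tf_3(y,\ell,t) & \text{in case \eqref{nf6}}.
\end{cases}
\end{equation}

\begin{lemma}\label{type}
$H$ is DuVal of type $D_n$, $E_6$ or $E_7$. Suppose that $X$ is given
by~\eqref{nf6}, or by~\eqref{nf7} with $f_2(0,t)\neq0$. Then $H$ has type $D_4$,
$D_5$ or $E_6$ according as $g$ has three, two or one distinct linear factors.
\end{lemma}

\begin{proof}
$H$ is a deformation of $S$ and $G$ has order 3, so the first claim follows from (A)
and (B). Every zero of $g$ in $\PP^1$ has the form $(y_0:1)$. By~\eqref{g4},
$g_4(y_0,1)$ is a polynomial in the general number $\ell(y_0,1)$. In
case~\eqref{nf6} its leading coefficient is $-1/4$. In case~\eqref{nf7} it is $y_0$,
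because $z^3$ does not appear in $f_3$ and $f_2(0,t)\neq0$ forces $y_0\neq0$. So $g$
and $g_4$ are coprime, and (B) applies.
\end{proof}

\section{The $E_7$ Case.}

\begin{theorem}\label{E7}
Suppose that $S$ has type $E_7$, and write $\Gamma\subset X$ in the
form~\eqref{nf7}. Then $H$ has type $D_n$, $E_6$ or $E_7$, and the following hold.
\begin{enumerate}
\item A terminal divisorial extremal neighborhood $f\colon Y\la X$ with center
$\Gamma$ exists if and only if $f_2(0,t)\neq0$. There is none if $H$ has type $E_7$,
or type $D_n$ with $n\geq6$.
\item If it exists, then $Y$ has index 2, $C\cong\PP^1$, $K_Y\cdot C=-1/2$, and the
general $S_Y\in|-K_Y|$ is isomorphic to $S$.
\item Its general section $H_Y=f^*H\in|\sheaf_Y|$ is normal and has exactly one
singular point $Q$, of index 2. The germ $Q\in H_Y$ and the extended dual graph of
the minimal resolution are as follows, where $\bullet$ is the transform of $C$ and
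unmarked vertices are $(-2)$-curves.
\begin{enumerate}
\item If $H$ has type $E_6$, then $Q\in H_Y$ is not log canonical and is
isomorphic to $(x^2+(y+t)^3y+y^2t^4=0)/\ZZ_2(1,1,1)$. The graph is
\[
\xymatrix@R=8pt@C=12pt{
\circ\ar@{-}[r] & \circ\ar@{-}[r] & \circ\ar@{-}[r]\ar@{-}[d] & \circ\ar@{-}[r] & \circ\\
\overset{-1}{\bullet}\ar@{-}[r] & \circ\ar@{-}[r] & \overset{-3}{\circ} & &
}
\]
\item If $H$ has type $D_5$, the germ is $(x^2+y^4+z^6-y^2z^2=0)/\ZZ_2(1,1,1)$.
The graph is
\[
\xymatrix@R=8pt@C=12pt{
\overset{-1}{\bullet}\ar@{-}[r] & \circ\ar@{-}[r] &
\overset{-3}{\circ}\ar@{-}[r]\ar@{-}[d] & \circ\ar@{-}[r]\ar@{-}[d] & \circ\\
 & & \circ & \circ &
}
\]
\item If $H$ has type $D_4$, the germ is $(x^2+y\,g(y,t)=0)/\ZZ_2(1,1,1)$, where the
quartic $yg$ has four distinct factors. The graph is
\[
\xymatrix@R=8pt@C=12pt{
 & & \circ\ar@{-}[d] & \\
\overset{-1}{\bullet}\ar@{-}[r] & \circ\ar@{-}[r] &
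\overset{-3}{\circ}\ar@{-}[r]\ar@{-}[d] & \circ\\
 & & \circ &
}
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

In~\cite[Theorem 4.1]{Tzi07} the quartic in (3.c) is always $y^4+yt^3$. Before the
proof we show that this has to be changed.

\begin{example}\label{modulus}
Let $g=y^3+tf_2(y,t)$ be any cubic form such that $yg$ has four distinct factors.
Let $X$ be $x^2+yz^3+g(y,t)=0$ and $\Gamma$ the $z$-axis. The singularity is
isolated. A general section through $\Gamma$ is $t=\lambda x+\mu y$ for functions
$\lambda,\mu$. For the weights $(9,6,4)$ on $(x,y,z)$, its equation has lowest part
$x^2+yz^3+g(1,\mu(0))y^3$, so it has type $E_7$. Thus $X$ is terminal and we are in
case (3.c).

The index 1 cover $x^2+yg(y,t)=0$ of $Q\in H_Y$ is a simple elliptic singularity.
Its exceptional curve is the double cover of $\PP^1$ branched at the zeros of $yg$.
Up to projective equivalence these are four arbitrary distinct points, so the
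$j$-invariant takes every value. The germ is the one defined by $y^4+yt^3$ exactly
when $j=0$. This fails, for instance, for $g=(y+t)(y+2t)(y+3t)$, where the cross
ratio is real.
\end{example}

\subsection{Proof of Theorem~\ref{E7}}

Take $(m,n)=(2,3)$ and $(u,w)=(x,y)$. Since $f_{\geq3}(0,z,0)=0$, the only monomials
of weight at most 2 that can appear in~\eqref{nf7} are $x^2$, $yz^3$ and $t^2z^j$
with $j\geq2$. So (i) and (ii) hold, with
\[
\phi_0=x^2,\qquad \phi_1=0,\qquad \psi_0=tf_2(0,t).
\]
Proposition~\ref{main} and Lemma~\ref{type} now give everything except (3). From
here on we assume that $f_2(0,t)\neq0$, that is, $g(0,1)\neq0$.

\medskip
\textit{Step 1: The surface $H_Y$.}
Eliminating $z$ shows that $H_Y$ is the transform of $H\subset\CC^3$ under the
blow up with weights $(1,2,1)$ on $(x,y,t)$. This is the blow up of the ideal
$J=(y)+(x,y,t)^2$. A change of coordinates whose linear part is the identity does
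not change $J$, so we may use the equation~\eqref{H}. Then $H_Y$ is
\[
x^2+s\,g(sy,t)+s^2g_4(sy,t)+\cdots=0 .
\]
On $C-\{Q\}$ we have $s=0$ and $t\neq0$, and the derivative with respect to $s$ is
$g(0,t)\neq0$. Also $H_Y-C\cong H-\{P\}$. So $H_Y-\{Q\}$ is smooth. Setting $y=1$
gives
\begin{gather*}
(Q\in H_Y)\cong(x^2+h(s,t)=0)/\ZZ_2(1,1,1),\\
h=s^{-2}G(s^2,st)=s\,g(s,t)+s^2g_4(s,t)+\cdots .
\end{gather*}
The cover is an isolated hypersurface singularity, so $H_Y$ is normal. The
involution changes the sign of the generator of its canonical sheaf, so $Q$ has
index 2. Note that $h$ is even and divisible by $s$.

\medskip
\textit{Step 2: The equations.}
We use the following observation. Suppose that $h=U_1M_1+U_2M_2+U_3M_3$, where the
$U_i$ are even units and the $M_i$ are monomials whose exponents $(a_i,b_i)$ are not
collinear. Taking logarithms, we can solve $\lambda^{a_i}\mu^{b_i}\nu^2=U_i$ in even
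units $\lambda,\mu,\nu$. Multiply the two variables by $\lambda$ and $\mu$, and
divide $x$ by $\nu$. This equivariant change turns the equation into
$x^2+M_1+M_2+M_3=0$. So the quotient germ does not depend on the $U_i$.

Let $H$ have type $E_6$. Then $g(s,t)=v^3$, and $s,v$ are linear coordinates. Write
$\ell(s,t)=c_1s+c_2v$. By~\eqref{g4}, the coefficients of $s^6$ and $s^5v$ in $h$ are
$c_1^3$ and $3c_1^2c_2$, up to terms of degree at most 2 in $c_1,c_2$. So both are
nonzero. A substitution $v\mapsto v+cs^3$ changes the sextic part of $h$ by
$3cs^4v^2$, and we use it to remove $s^4v^2$. Every other even monomial of degree at
least 6 that is divisible by $s$ is a multiple of $sv^3$, $s^6$ or $s^5v$. By the
observation we may take $h=sv^3+s^6+s^5v$. The same reduction applies to
\[
(s+t)^3s+s^2t^4=sv^3+s^2(v-s)^4,\qquad v=s+t,
\]
and this gives the equation in (3.a).

Let $H$ have type $D_5$. The quartic $sg(s,t)$ has one double and two simple
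factors, so it equals $v^4-v^2r^2$ in suitable linear coordinates $r,v$. We saw in
the proof of Lemma~\ref{type} that $g$ and $g_4$ are coprime. So $v$ does not divide
$s^2g_4$, and $r^6$ appears in $h$. A substitution $v\mapsto v+cr^3$ changes the
sextic part by $c(4r^3v^3-2r^5v)$, and we use it to remove $r^5v$. Every other even
monomial of degree at least 6 is a multiple of $v^4$, $v^2r^2$ or $r^6$. The
observation gives the equation in (3.b).

Let $H$ have type $D_4$. A cubic with distinct factors is
3-determined~\cite{AGZV85}, so a change of $y,t$ takes $G$ to $g$. Its linear part
preserves $g$, and may therefore be taken to be the identity. By Step 1 we may then
assume that $G=g$. So $h=sg(s,t)$, as in (3.c).

\medskip
\textit{Step 3: The graphs.}
As in~\cite{Tzi07}, we compare $H_Y$ with the blow up $H_1$ of $P\in H$. The minimal
resolution $\tilde H$ of $H$ factors through $H_1$, and the reduced exceptional
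curve of $H_1$ is a line $L$. Its position in the Dynkin diagram is classical: it is
the curve that meets the fundamental cycle negatively. This is the end of the short
arm of $E_6$, the inner vertex of the long arm of $D_5$, or the center of $D_4$.

In the chart $x=x_1t$, $y=y_1t$, the surface $H_1$ is
$x_1^2+t\,(g(y_1,1)+tg_4(y_1,1)+\cdots)=0$. Since $g(0,1)\neq0$, the origin $R$ is a
smooth point with local coordinates $x_1,y_1$. Near $R$ the line $L$ is $x_1=0$, the
function $t$ is a unit times $x_1^2$, and
\[
J\sheaf_{H_1}=t\cdot(y_1,x_1^2).
\]
At the other points of $L$, the ideal $J\sheaf_{H_1}$ is generated by $y$.

Blow up $R\in\tilde H$, and then the point where the new curve meets the transform
of $y_1=0$. This point is not on the transform of $L$. On the resulting surface $V$
the ideal $J$ is invertible, so there is a morphism $V\la H_Y$. The ratio $y/t^2$ of
two generators of $J$ is not constant on the last exceptional curve, which is
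therefore mapped onto $C$. As $H_Y$ is normal and $C$ is irreducible, all other
curves over $P$ are contracted. They are $(-2)$-curves, except that now $L^2=-3$.
So $V$ is the minimal resolution of $H_Y$. Its graph is the Dynkin diagram of $H$
with a $(-2)$-curve attached to $L$, followed by the $(-1)$-curve $\bullet$. These
are the three graphs in the statement.

In the graph (3.a), adjunction gives the discrepancies
$-\frac12,-1,-\frac32,-1,-\frac12$ along the top row, $-1$ for $L$, and $-\frac12$
for the remaining $(-2)$-curve. So in this case $Q\in H_Y$ is not log canonical.
\qed

\section{The $E_6$ Case.}

\begin{theorem}\label{E6}
Suppose that $S$ has type $E_6$. Then $H$ has type $D_4$, $D_5$ or $E_6$, and the
following hold.
\begin{enumerate}
\item If $H$ has type $D_4$, a terminal divisorial extremal neighborhood with center
$\Gamma$ exists.
\item If $H$ has type $D_5$ or $E_6$, there are coordinates in which $\Gamma$ is the
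$z$-axis and $X$ is
\[
x^2+xz^2+y^3+by^2t+tf_{\geq3}(y,z,t)=0,
\]
where $f_{\geq3}=\sum_{i+j+k\geq3} a_{ijk}y^iz^jt^k$ contains no $z^k$ with $k\geq4$
and no $y^k$ with $k\geq3$. A terminal divisorial extremal neighborhood with center
$\Gamma$ exists if and only if at least one of the numbers
\[
(a_{030}^2+a_{021})^2+a_{003},\qquad 2a_{030}(a_{030}^2+a_{021})+a_{012}
\]
is nonzero.
\end{enumerate}
When the neighborhood $Y\la X$ exists, the general $S_Y\in|-K_Y|$ is isomorphic to
$S$, and $Y$ has exactly one singular point, of index 3 and type $cD_4/3$.
\end{theorem}

\begin{proof}
Proposition~\ref{normal-forms} and Lemma~\ref{type} give the type of $H$ and the
coordinates in (2). We shall give $x$ weight 3, so we first remove the terms of
smaller weight from~\eqref{nf6}. Write
\[
tf_{\geq3}\equiv\alpha z^3t+\beta z^2t^2+\gamma z^2yt \mod (y,t)^3,
\qquad \alpha,\beta,\gamma\in\CC\{z\},
\]
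so that $\alpha(0)=a_{030}$ and $\beta(0)=a_{021}$. Put
\[
p=\alpha zt+(\alpha^2+\beta)t^2+\gamma yt .
\]
The substitution $x\mapsto x-p$ preserves $\Gamma$ and turns~\eqref{nf6} into
\[
F=xz^2+x^2-2xp+N,\qquad N=g+tf_{\geq3}+p^2-pz^2 .
\]
Since $p^2\equiv\alpha^2z^2t^2$ modulo $(y,t)^3$, we have $N\in(y,t)^3$. Moreover $p$
is divisible by $t$ and has order at least 2. So (i) and (ii) hold for $(m,n)=(3,2)$
and $(u,w)=(y,x)$, with $\phi_0=g$. The numbers $\psi_0(0,1)$ and $\phi_1(0,1)$ are
the coefficients of $t^4$ and $zt^3$ in $N$, namely
\begin{align*}
\psi_0(0,1)&=(a_{030}^2+a_{021})^2+a_{003},\\
\phi_1(0,1)&=2a_{030}(a_{030}^2+a_{021})+a_{012}.
\end{align*}
In case (1), $g$ has no multiple factor. In case (2), $g=y^2(y+bt)$ has the single
multiple factor $y$, which divides both $\psi_0$ and $\phi_1$ exactly when these two
numbers vanish. Proposition~\ref{main} now gives all the claims except the type of
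the singular point $Q$.

The index 1 cover of $Q\in Y$ is $\tilde F|_{x=1}=0$, that is,
\[
z^2+s^3+g(y,t)-2a_{030}szt+(\text{terms of degree}\geq4)=0 .
\]
Its quadratic part has rank 1, so no hyperplane section has type $A_n$. Its section
$t=0$ is the $D_4$ singularity $z^2+s^3+y^3=0$. Hence the cover is a $cD_4$ point,
and $Q$ has type $cD_4/3$.
\end{proof}

\end{document}
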